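# Explosive Growth of Spin and Density Modes in a Binary Fluid of Light

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a binary fluid of light, saturation of the nonlinearity makes the spin and density branches cross. We show that it also destabilizes the miscible mixture, which is linearly stable at every intensity. The saturated interaction is nonreciprocal, so that three resonant sound waves can amplify one another although each has positive energy. We compute the three-wave couplings exactly, for all wavevectors, intensities and polarizations. For linear polarization, explosive triads exist if and only if the spin sound is slower than the density sound. For elliptical polarization, they exist everywhere except on two curves that end at the crossing point. Wherever they exist, we prove that the full coupled equations are unstable: there are periodic perturbations of arbitrarily small size $\varepsilon$ that reach a fixed size within a distance of order $1/\varepsilon$. The effect persists in an optical-pumping model of rubidium.

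## I. Introduction

Sound waves are the elementary excitations of a superfluid, and a miscible mixture of two superfluids carries two kinds [1]. Density and spin waves have both been observed in atomic condensates [2,3]. Beyond linear order they interact, and a density phonon can decay into two spin phonons [4]. This process only redistributes energy. The uniform mixture minimizes a conserved Hamiltonian, so a weak perturbation stays weak.

Paraxial light in a nonlinear medium offers another realization of this physics, with the propagation distance acting as time [5,6] and the two circular polarizations as the two species [7]. Piekarski, Cherroret, Aladjidi and Glorieux observed both modes in rubidium vapor [8]. They found that the two sound speeds exchange order at high intensity, and explained this by linearizing a saturable model around a linearly polarized beam. Larré, Michel and Cherroret used the same model to obtain the critical speed past an obstacle, including the Landau speed of an imbalanced fluid [9]. In these works the miscible fluid at rest is treated as stable on both sides of the crossing.

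Here we solve the mode dynamics of this model to the next order and find that the fluid is generically unstable. The reason is that the saturated interaction does not derive from an energy. The coupling by which two spin waves drive a density wave differs from the coupling by which the density wave drives them, and the two can have opposite signs. All three waves then grow together. For linear polarization, the crossing observed in Ref. [8] is exactly the threshold at which this becomes impossible.

Explosive triads are well known in plasmas and shear flows, where they rely on negative-energy waves or nonconservative couplings [10–12]. Nonreciprocal interactions are reviewed in Ref. [13]. To our knowledge, the instability has not been identified in a binary fluid of light.

In Sec. II we obtain the three-wave couplings. In Sec. III we determine where explosive triads exist, state the instability theorem, and discuss real vapors. Section IV concludes, and the appendices contain the derivations.

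## II. Coupling the spin and density modes

### A. Nonreciprocal fluids of light

We measure lengths in units of the inverse optical wavenumber $1/k_0$ and intensities in units of the background intensity $I_0$. The model of Refs. [8,9] is then

$$
i\partial_z\psi_\pm=\Big(-\frac{\nabla^2}{2}+\mu_\pm\Big)\psi_\pm,\qquad
\mu_\pm=\frac{g\,n_\pm+g_{12}\,n_\mp}{1+\beta n}. \tag{1}
$$

Here $\nabla$ acts in the transverse plane, $n_\pm=|\psi_\pm|^2$, $n=n_++n_-$ and $\beta=I_0/I_{\rm sat}$. The couplings include the factor $|E_0|^2/k_0$ of Ref. [8], and we assume miscibility, $g>|g_{12}|$. For linear polarization the sound speeds are [8]

$$
c_{\rm d}^2=\frac{g+g_{12}}{2(1+\beta)^2},\qquad c_{\rm s}^2=\frac{g-g_{12}}{2(1+\beta)}. \tag{2}
$$

One has $c_{\rm s}<c_{\rm d}$ exactly when $\beta<\beta_{\rm thr}=2g_{12}/(g-g_{12})$.

An interaction energy exists only if $\partial\mu_+/\partial n_-=\partial\mu_-/\partial n_+$. Equation (1) gives instead

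$$
\frac{\partial\mu_+}{\partial n_-}-\frac{\partial\mu_-}{\partial n_+}
=-\frac{\beta(g-g_{12})(n_+-n_-)}{(1+\beta n)^2}. \tag{3}
$$

This mismatch vanishes at $n_+=n_-$. It is therefore invisible in the Bogoliubov spectrum of a linearly polarized beam, and first appears in the interactions between modes.

### B. Modes at arbitrary polarization

Consider a uniform background $\bar n_\pm=(1\pm P)/2$ with $|P|<1$, and write $n_\pm=\bar n_\pm(1+\nu_\pm)$. We treat $\mu$, $\nu$ and $\bar n$ as two-component vectors and define $M$ and the symmetric bilinear map $T$ by

$$
\mu=\bar\mu+M\nu+\tfrac12T(\nu,\nu)+O(\nu^3).
$$

With $\eta=\beta/(1+\beta)$ and $b=\beta(g-g_{12})$, Eq. (1) gives exactly $\mu-\bar\mu=M\nu/(1+\eta\,\bar n\cdot\nu)$, where

$$
M=\frac{1}{(1+\beta)^2}
\begin{pmatrix}
\bar n_+(g+b\bar n_-)&\bar n_-(g_{12}-b\bar n_+)\\
\bar n_+(g_{12}-b\bar n_-)&\bar n_-(g+b\bar n_+)
\end{pmatrix}. \tag{4}
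$$

It follows that

$$
T(X,Y)=-\eta\big[(\bar n\cdot X)\,MY+(\bar n\cdot Y)\,MX\big]. \tag{5}
$$

Each eigenvalue $c^2$ of $M$ defines a branch $\Omega^2=E(E+2c^2)$, with $E=k^2/2$. The trace and determinant are

$$
{\rm tr}\,M=c_{\rm d}^2+(1-\eta P^2)c_{\rm s}^2,\qquad \det M=(1-P^2)c_{\rm d}^2c_{\rm s}^2 .
$$

Both are positive, and the higher (h) and lower ($\ell$) eigenvalues satisfy

$$
(c_{\rm h}^2-c_\ell^2)^2=\big[c_{\rm d}^2-(1-\eta P^2)c_{\rm s}^2\big]^2+4(1-\eta)P^2c_{\rm d}^2c_{\rm s}^2 . \tag{6}
$$

The spectrum is thus always real, and the branches meet only at $P=0$, $\beta=\beta_{\rm thr}$. Spectra of imbalanced fluids were studied before [7,9]; we need Eq. (6) only as a starting point.

We denote the right eigenvectors of $M$ by $R$ and the dual left eigenvectors by $L$. At $P=0$ we use $R_{\rm d}=(1,1)$ and $R_{\rm s}=(1,-1)$, with $L=R/2$.

### C. Three-wave mixing

A resonant triad consists of three waves with $\mathbf k_3=\mathbf k_1+\mathbf k_2$ and $\Omega_3=\Omega_1+\Omega_2$. We write

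$$
\nu=\sum_{j=1}^3A_j(z)R_j\,e^{i(\mathbf k_j\cdot\mathbf r-\Omega_jz)}+{\rm c.c.},
$$

and set $f_j=\Omega_j/E_j>1$. At quadratic order (Appendix A),

$$
if_1A_1'=W_1A_3A_2^*,\qquad if_2A_2'=W_2A_3A_1^*,\qquad if_3A_3'=W_3A_1A_2 . \tag{7}
$$

The couplings are real. For any permutation $(j,l,m)$ of $(1,2,3)$,

$$
W_j=L_j\cdot\big[V\,R_lR_m+T(R_l,R_m)\big], \tag{8}
$$

where $R_lR_m$ is the componentwise product. The kinetic vertex $V$ is common to the three waves:

$$
V=\mathbf u_1\cdot\mathbf u_2+\mathbf u_3\cdot(\mathbf u_1+\mathbf u_2)-\frac{k_1^2+k_2^2+k_3^2}{8},\qquad \mathbf u_j=\frac{f_j\mathbf k_j}{2}. \tag{9}
$$

If waves 1 and 2 coincide, the last equation in (7) acquires a factor $1/2$, which does not affect what follows.

With $J=2\,{\rm Im}(A_1^*A_2^*A_3)$, Eq. (7) gives $(f_{1,2}|A_{1,2}|^2)'=W_{1,2}J$ and $(f_3|A_3|^2)'=-W_3J$. If $W_1W_3>0$, a positive combination of $|A_1|^2$ and $|A_3|^2$ is conserved, and $A_2$ grows at most linearly. The case $W_2W_3>0$ is the same. If one coupling vanishes, that amplitude is constant and the other two obey linear equations. A divergence at finite distance therefore requires

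$$
W_1W_3<0\quad\text{and}\quad W_2W_3<0. \tag{10}
$$

Conversely, under condition (10), Eq. (7) has the solution $A_j=a_j/(z_*-z)$ with

$$
a_1=\sqrt{\frac{-f_2f_3}{W_2W_3}},\qquad a_2=\sqrt{\frac{-f_1f_3}{W_1W_3}},\qquad a_3=-\frac{iW_3a_1a_2}{f_3}. \tag{11}
$$

We call a triad *explosive* when it satisfies (10).

If wave 3 shares its branch with wave 1, Eq. (8) gives $W_3=W_1$, and likewise for wave 2. In an explosive triad, waves 1 and 2 must therefore lie on one branch, of speed $c$, and wave 3 on the other, of speed $c'$. Then $W_1=W_2$. Appendix A establishes two properties of $V$ for such triads.

**(a)** If $c'\le c$, then $V>c^2$ for every triad.

**(b)** If $\rho=c/c'<1$, then for each $0\le\xi<\rho$ and all small $q$ there is a noncollinear triad with $k_{1,2}=q(1\pm\xi)/2$. As $q\to0$,

$$
\frac{V}{c^2}\to1+2\,\frac{\rho^2-\xi^2/\rho^2}{1-\xi^2}. \tag{12}
$$

This limit decreases from $1+2\rho^2$ to $-1$ as $\xi$ goes from $0$ to $\rho$. In particular, $V$ changes sign.

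## III. Destabilizing the mixture via saturation

### A. Linear polarization

At $P=0$, Eqs. (5) and (8) give $W_j=0$ when wave 3 is a spin wave and waves 1 and 2 are density waves. For a density wave coupled to two spin waves they give

$$
W_3=V,\qquad W_1=W_2=V-\eta c_{\rm s}^2 . \tag{13}
$$

Without saturation the three couplings are equal, as for the Hamiltonian process of Ref. [4]. With saturation, the triad is explosive exactly when

$$
0<V<\eta c_{\rm s}^2 . \tag{14}
$$

If $c_{\rm s}\ge c_{\rm d}$, property (a) gives $V>c_{\rm s}^2>\eta c_{\rm s}^2$, so no triad is explosive at any wavelength. If $c_{\rm s}<c_{\rm d}$, property (b) shows that the window (14) is reached for every $\beta>0$, however small. At long wavelength it reads

$$
\frac{1+2\rho^2-\eta}{1+2/\rho^2-\eta}<\xi^2<\frac{1+2\rho^2}{1+2/\rho^2},\qquad \rho=\frac{c_{\rm s}}{c_{\rm d}} . \tag{15}
$$

As an example, take the measured ratio $g_{12}/g=0.32$ [8] and $\beta=0.5$. The two spin waves must then form an angle between about $115^\circ$ and $124^\circ$, with $k_1/k_2$ correspondingly between $10.4$ and $11.7$.

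### B. Elliptical polarization

The full classification is as follows.

**Theorem 1.** *Let $g>|g_{12}|$, $\beta>0$ and $|P|<1$. Explosive triads exist if and only if $(\beta,P)$ lies outside the set*

$$
\mathcal S=\{P=0,\ \beta\ge\beta_{\rm thr}\}\ \cup\ \{\beta(1+|P|)=\beta_{\rm thr}\}. \tag{16}
$$

For $g_{12}>0$, the set $\mathcal S$ consists of three curves that meet at the crossing point.

*Proof.* The case $P=0$ was settled above. By symmetry we may take $P>0$. For the process ${\rm h}\leftrightarrow\ell+\ell$, Eq. (5) shows that $T(R_\ell,R_\ell)$ is parallel to $R_\ell$, so it drops out of $W_3$. Hence

$$
W_3=\kappa V,\qquad W_1=W_2=\kappa'V-\eta c_\ell^2\,\bar n\cdot R_{\rm h}, \tag{17}
$$

with $\kappa=L_{\rm h}\cdot(R_\ell R_\ell)$ and $\kappa'=L_\ell\cdot(R_{\rm h}R_\ell)$. If $\kappa$ and $\bar n\cdot R_{\rm h}$ are both nonzero, $W_1W_3$ changes sign at $V=0$. Property (b) then provides an open interval of $\xi$ in which long-wavelength triads are explosive.

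First, $\bar n\cdot R_{\rm h}\neq0$. Indeed, $M$ maps $(\bar n_-,-\bar n_+)$ to $2\bar n_+\bar n_-c_{\rm s}^2(1,-1)$, so a vector orthogonal to $\bar n$ is not an eigenvector.

Second, $\kappa=0$ exactly when $R_\ell R_\ell$ is parallel to $R_\ell$, that is, when $R_\ell$ is parallel to $(1,1)$, $(1,0)$ or $(0,1)$.

- The row sums of $M$ differ by $(g-g_{12})P/(1+\beta)^2$, so $(1,1)$ is not an eigenvector.
- If $(1,0)$ is an eigenvector, $M$ is triangular. Since $M_{++}-M_{--}=gP/(1+\beta)^2>0$, this vector belongs to the higher branch.
- The vector $(0,1)$ is an eigenvector exactly when $M_{+-}=0$, and it then belongs to the lower branch. This condition reads $\beta(1+P)=\beta_{\rm thr}$.

Explosive triads therefore exist off this curve.

On the curve, $\kappa=0$ excludes ${\rm h}\leftrightarrow\ell+\ell$, and only $\ell\leftrightarrow{\rm h}+{\rm h}$ remains. Here $r=g_{12}/g$ lies in $(0,1)$, and Eq. (4) gives

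$$
R_\ell=(0,1),\quad R_{\rm h}=(1,r),\quad L_\ell=(-r,1),\quad L_{\rm h}=(1,0).
$$

Equation (8) yields $W_3=-r(1-r)V$ and $W_1=-\eta c_{\rm h}^2\bar n_-$. Both are negative by property (a), so the triad is not explosive. ∎

### C. Instability of the full equations

Equation (7) is a truncation, and neglected harmonics or nonlinear frequency shifts could in principle stop the growth at small amplitude. The next result, proved in Appendix B, shows that they do not.

**Theorem 2.** *Under the assumptions of Theorem 1, let $(\beta,P)\notin\mathcal S$. Then there are an explosive triad and an exact solution of Eq. (1), periodic in the transverse plane and defined for all sufficiently negative $z$, with the following behavior. As $z\to-\infty$, the solution tends to the uniform state, up to a global phase in each component, and*

$$
\nu=\frac1{|z|}\sum_{j=1}^3\Big[a_jR_j\,e^{i(\mathbf k_j\cdot\mathbf r-\Omega_jz)}+{\rm c.c.}\Big]+O(|z|^{-3/2}). \tag{18}
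$$

*Both statements hold in the Sobolev norm $H^2$ of the periodic cell, and hence uniformly in $\mathbf r$.*

Placing the entrance of the medium at a very negative $z$ gives an input perturbation of arbitrarily small size $\varepsilon\sim1/|z|$. It reaches a size independent of $\varepsilon$ after a distance of order $1/\varepsilon$. The uniform mixture is thus unstable in the sense of Lyapunov.

It also follows that no continuous, phase-invariant conserved quantity has a strict local minimum at the uniform state. Such a quantity would keep its minimal value along the solution (18). At $\beta=0$ the Hamiltonian has precisely this property, so the instability is due entirely to saturation.

### D. Real vapors and experimental signatures

The mechanism does not depend on the form chosen in Eq. (1). Take any smooth local response that is symmetric under exchange of the two components. Write $\mu_\pm=\mu_{\rm d}\pm\mu_{\rm s}$ as functions of $n$ and $\sigma=n_+-n_-$. At linear polarization, Eq. (8) replaces Eq. (13) by

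$$
W_3=V+\lambda_{\rm d},\qquad W_1=W_2=V+\lambda_{\rm s},\qquad
\lambda_{\rm d}=\partial_\sigma^2\mu_{\rm d},\quad\lambda_{\rm s}=\partial_n\partial_\sigma\mu_{\rm s}. \tag{19}
$$

A reciprocal medium has $\lambda_{\rm d}=\lambda_{\rm s}$. The proof in Appendix B does not use the form of $\mu$. A medium with $0<c_{\rm s}<c_{\rm d}$ is therefore unstable whenever the open interval between $-\lambda_{\rm d}$ and $-\lambda_{\rm s}$ meets the range of $V$ given by Eq. (12).

Appendix C applies this criterion to an idealized optical-pumping model of the $^{87}$Rb D$_1$ line. To leading order in the pumping parameter $x_0$, it gives

$$
\frac{c_{\rm s}^2}{c_{\rm d}^2}=\frac58,\qquad \frac{\lambda_{\rm d}}{c_{\rm s}^2}=-12\,x_0,\qquad \frac{\lambda_{\rm s}}{c_{\rm s}^2}=-\frac{376}{25}\,x_0 . \tag{20}
$$

This vapor is nonreciprocal, and it is unstable for all sufficiently small $x_0>0$.

The instability is consistent with the observations of Ref. [8]. The modulations there were applied along one axis, and collinear long-wavelength triads have $V=-c_{\rm s}^2$, outside the window (14). The growth is also slow. Since $|W_1W_3|\le\eta^2c_{\rm s}^4/4$ in that window, the solution (11) diverges after a physical distance

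$$
z_*\ge\frac{2}{\eta\,k_0\,c_{\rm s}^2\,|A_1(0)|}. \tag{21}
$$

For $\eta=1/3$, $c_{\rm s}^2=10^{-5}$, $|A_1(0)|=0.1$ and a wavelength of 795 nm, this bound is about 0.8 m, compared with a 5 cm cell.

The sign reversal itself can be tested before any large growth occurs. For $1/\Omega_j\ll z\ll z_*$, injecting waves 1 and 2 generates $A_3\simeq-iW_3A_1A_2z/f_3$. Injecting waves 3 and 2 generates $A_1\simeq-iW_1A_3A_2^*z/f_1$. The two measurements give $W_1/W_3=1-\eta c_{\rm s}^2/V$. This ratio is 1 in a reciprocal fluid and is negative inside the explosive window.

## IV. Summary and conclusion

We have extended the theory of spin and density modes in a saturable fluid of light to include their resonant interactions. Saturation makes these interactions nonreciprocal, and the miscible mixture is nonlinearly unstable at every intensity and polarization outside the set (16). For linear polarization, the crossing of the two sound speeds separates a regime with explosive triads from a regime with none.

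Three limits should be kept in mind. On the set $\mathcal S$ we exclude explosive triads, but we do not prove stability against higher-order or multi-triad processes. Theorem 2 concerns periodic perturbations in a local, lossless medium, so absorption, atomic motion and finite beam size remain to be included. Finally, it establishes growth to a finite amplitude and does not describe the later evolution.

## Appendix A: Three-wave couplings

Write $\psi_\pm=\sqrt{n_\pm}\,e^{i(\theta_\pm-\bar\mu_\pm z)}$. To second order, with componentwise products, Eq. (1) becomes

$$
\partial_z\nu+\nabla^2\theta=F,\qquad \partial_z\theta+M\nu-\tfrac14\nabla^2\nu=G, \tag{A1}
$$

where

$$
F=-\nabla\cdot(\nu\nabla\theta),\qquad
G=-\tfrac12|\nabla\theta|^2-\tfrac14\nu\nabla^2\nu-\tfrac18|\nabla\nu|^2-\tfrac12T(\nu,\nu).
$$

Eliminating $\theta$ on the left gives

$$
\big(\partial_z^2-M\nabla^2+\tfrac14\nabla^4\big)\nu=\partial_zF-\nabla^2G . \tag{A2}
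$$

A linear wave $\nu=ARe^{i(\mathbf k\cdot\mathbf r-\Omega z)}$ has $\nabla\theta=\mathbf u\,\nu$, with $\mathbf u=\Omega\mathbf k/k^2$. The terms produced by waves 1 and 2 at $(\mathbf k_3,\Omega_3)$ are

$$
\partial_zF=-k_3^2\,\mathbf u_3\cdot(\mathbf u_1+\mathbf u_2)\,R_1R_2\,A_1A_2,
$$

$$
-\nabla^2G=-k_3^2\Big[\Big(\mathbf u_1\cdot\mathbf u_2-\frac{k_1^2+k_2^2+\mathbf k_1\cdot\mathbf k_2}{4}\Big)R_1R_2+T(R_1,R_2)\Big]A_1A_2 .
$$

Projected on $L_3$, the left side of Eq. (A2) is $-2i\Omega_3A_3'$ at leading order. This gives the last equation in (7), with Eqs. (8) and (9). The other two follow by relabeling, because $\mathbf u$ is unchanged under $(\mathbf k,\Omega)\to(-\mathbf k,-\Omega)$.

Now let waves 1 and 2 have the same speed $c$. Expressing the scalar products in Eq. (9) through the $E_j$ gives

$$
4V=f_1f_2(E_3-E_1-E_2)+(f_1+f_2)\Omega_3+f_3(f_1-f_2)(E_1-E_2)-E_1-E_2-E_3 .
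$$

We insert $\Omega_3=f_1E_1+f_2E_2$ and $(f_{1,2}^2-1)E_{1,2}=2c^2$, and obtain

$$
4(V-c^2)=(f_1f_2-1)E_3+f_3(f_1-f_2)(E_1-E_2). \tag{A3}
$$

*Property (a).* Order the waves so that $E_1\ge E_2$, and hence $f_1\le f_2$. Since $\Omega_3>\Omega_1$ and $c'\le c$, we have $E_3>E_1$. Then $f_3^2=1+2c'^2/E_3<f_1^2$. The last term of Eq. (A3) is therefore at least $-f_1(f_2-f_1)E_3$, and

$$
4(V-c^2)\ge(f_1^2-1)E_3>0 .
$$

*Property (b).* Given $k_{1,2}=q(1\pm\xi)/2$, frequency matching fixes $k_3$, and $k_3/q\to\rho$ as $q\to0$. Since $\xi<\rho<1$, the three lengths form a nondegenerate triangle for small $q$. With $f_{1,2}\simeq2c/k_{1,2}$ and $f_3\simeq2c'/k_3$, Eq. (A3) gives

$$
4(V-c^2)\to\frac{2c^2k_3^2-2c'^2(k_1-k_2)^2}{k_1k_2},
$$

which is Eq. (12). Its derivative with respect to $\xi^2$ is $2(\rho^2-\rho^{-2})/(1-\xi^2)^2<0$.

## Appendix B: Construction of the growing solution

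We use three known ideas. The mean field is eliminated as in Ref. [14]. A power–logarithm series is built on a self-similar solution, as Kozlov and Furta do for ordinary differential equations [15]. The remainder is then integrated from infinity, as in Ref. [16]. All steps are given below.

**1. Choice of the triad.** Take an explosive triad ${\rm h}\leftrightarrow\ell+\ell$ from property (b), with $q$ small and $k_1/k_2\ne\sqrt2$. This is possible because the admissible values of $\xi$ fill an interval. We consider fields whose wavevectors lie in $\mathbb Z\mathbf k_1+\mathbb Z\mathbf k_2$.

Define $\mathbf U$ by $\mathbf k_{1,2}\cdot\mathbf U=\Omega_{1,2}$, so that the three waves are stationary in the coordinate $\mathbf r-\mathbf Uz$. Call $\mathbf k$ *resonant* if $|\mathbf k\cdot\mathbf U|$ equals $\Omega_{\rm h}(k)$ or $\Omega_\ell(k)$. Apart from $0$ and $\pm\mathbf k_j$, quadratic terms generate six wavevectors and their opposites. For small $q$, none is resonant:

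- For $2\mathbf k_1$ and $2\mathbf k_2$, we have $2\Omega_\ell(k)<\Omega_\ell(2k)<\Omega_{\rm h}(2k)$.
- For $2\mathbf k_3$, we have $\Omega_\ell(2k_3)<2\Omega_{\rm h}(k_3)<\Omega_{\rm h}(2k_3)$, where the first inequality uses small $q$.
- For $\mathbf k_1-\mathbf k_2$, the limit $q\to0$ gives the strict inequality $c_\ell|k_1-k_2|<c_\ell|\mathbf k_1-\mathbf k_2|$, which excludes both branches.
- For $2\mathbf k_1+\mathbf k_2$ and $\mathbf k_1+2\mathbf k_2$, write $\mathbf k=X\hat{\mathbf k}_1+Y\hat{\mathbf k}_2$ with $X,Y>0$. In the limit, $\mathbf k\cdot\mathbf U=c_\ell(X+Y)>c_\ell k$, which excludes the lower branch. The condition $c_\ell^2(X+Y)^2=c_{\rm h}^2k^2$ is quadratic in $X/Y$ and symmetric in $X$ and $Y$, so its roots are $k_1/k_2$ and $k_2/k_1$. Our two vectors have $X/Y=2k_1/k_2$ and $k_1/(2k_2)$. Since $k_1\ge k_2$, these hit a root only if $k_1/k_2=\sqrt2$.

**2. Reduced equation.** For each component set

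$$
\psi=\sqrt{\bar n}\,e^{i\Theta(z)}\phi(\mathbf r-\mathbf Uz,z),\qquad \phi=\alpha+w,\qquad \alpha=\sqrt{1-\langle|w|^2\rangle},
$$

where $\langle\cdot\rangle$ is the cell average and $\langle w\rangle=0$. Equation (1) holds if $\Theta'=-{\rm Re}\langle\mu\phi\rangle/\alpha$ and

$$
\partial_zw=\mathbf U\cdot\nabla w+\tfrac i2\nabla^2w-i\big(\mu\phi-\langle\mu\phi\rangle+\Theta'w\big)\equiv\mathcal Lw+\mathcal N(w). \tag{B1}
$$

Indeed, the only remaining condition is $\alpha'={\rm Im}\langle\mu w\rangle$. It follows from Eq. (B1) by differentiating $\alpha^2=1-\langle|w|^2\rangle$. The linear part is

$$
\mathcal Lw=\mathbf U\cdot\nabla w+\tfrac i2\nabla^2w-2iM\,{\rm Re}\,w .
$$

We work in the real Hilbert space of zero-mean $H^2$ functions. Expand ${\rm Re}\,w$ and ${\rm Im}\,w$ in Fourier modes and eigenvectors of $M$, with coefficients $\hat p$ and $\hat q$. Define

$$
\|w\|^2=\sum k^4\big(f^2|\hat p|^2+|\hat q|^2\big).
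$$

This norm is equivalent to the $H^2$ norm, since $f$ is bounded on nonzero lattice vectors. In it $\mathcal L$ is skew-adjoint, with eigenvalues $i(\mathbf k\cdot\mathbf U\pm\Omega_{{\rm h},\ell})$, so $e^{z\mathcal L}$ is an isometry. The kernel of $\mathcal L$ is finite-dimensional because $\Omega\ge k^2/2$. Let $\Pi$ be the orthogonal projector onto it.

In two dimensions $H^2$ is an algebra. Hence $\mathcal N$ is smooth near zero, $\mathcal N(w)=B(w,w)+O(\|w\|^3)$ with $B$ symmetric and bilinear, and there is a constant $K$ such that

$$
\|\mathcal N(w)-\mathcal N(\tilde w)\|\le K(\|w\|+\|\tilde w\|)\,\|w-\tilde w\| \tag{B2}
$$

for small $w$ and $\tilde w$.

**3. Leading term.** The amplitudes (11) define the kernel element

$$
w_1=\tfrac12\sum_jR_j\big[(1+f_j)a_je^{i\mathbf k_j\cdot\mathbf r}+(1-f_j)a_j^*e^{-i\mathbf k_j\cdot\mathbf r}\big].
$$

The variables of Appendix A satisfy $\nu/2+i(\theta-\langle\theta\rangle)=w+h(w,w)+O(w^3)$ for a symmetric bilinear $h$. This change of variables adds $2h(w,\mathcal Lw)-\mathcal Lh(w,w)$ to the quadratic term. The added term has zero projection on the kernel when $\mathcal Lw=0$. By step 1, $\Pi B(w_1,w_1)$ contains only the three waves, so it is given by Eq. (7). Equation (11) therefore means that

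$$
\Pi B(w_1,w_1)=w_1 . \tag{B3}
$$

**4. Series to any order.** Put $\tau=-z$ and $s=\ln\tau$. We seek $w^{(N)}=\sum_{m=1}^N\tau^{-m}w_m(s)$, where each $w_m$ is a polynomial in $s$ whose coefficients are trigonometric polynomials. At order $\tau^{-m-1}$, Eq. (B1) requires

$$
(m-\partial_s)w_m=\mathcal Lw_{m+1}+\mathcal N_{m+1}. \tag{B4}
$$

Here $\mathcal N_2=B(w_1,w_1)$. For $m\ge2$, $\mathcal N_{m+1}$ is $2B(w_1,w_m)$ plus terms involving only $w_1,\dots,w_{m-1}$.

The part of Eq. (B4) orthogonal to the kernel determines $(1-\Pi)w_{m+1}$ from $w_1,\dots,w_m$. The kernel part is Eq. (B3) for $m=1$. For $m\ge2$ it reads

$$
\big[m-\partial_s-2\Pi B(w_1,\cdot)\big]\Pi w_m=\text{a known polynomial in }s .
$$

This is a finite linear system with constant coefficients, so it always has a polynomial solution. The recursion therefore continues to any order, whether or not other lattice vectors are resonant.

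The residual $\mathcal R=\partial_zw^{(N)}-\mathcal Lw^{(N)}-\mathcal N(w^{(N)})$ is of order $\tau^{-N-1}$, up to powers of $\ln\tau$. Thus $\|\mathcal R\|\le\tau^{-N}$ for large $\tau$.

**5. Exact solution.** Fix an integer $N>4K\|w_1\|+2$. Then $w=w^{(N)}+y$ solves Eq. (B1) if

$$
y(z)=\int_{-\infty}^ze^{(z-z')\mathcal L}\big[\mathcal N(w^{(N)}+y)-\mathcal N(w^{(N)})-\mathcal R\big](z')\,dz' . \tag{B5}
$$

Consider continuous functions on $\tau\ge\tau_0$ with $\sup\tau^{N-1}\|y\|\le1$. For $\tau_0$ large enough, they all satisfy $\|w^{(N)}+y\|\le2\|w_1\|/\tau$. By Eq. (B2), the right side of Eq. (B5) then has weighted norm at most $(4K\|w_1\|+1)/(N-1)<1$. Its Lipschitz constant is at most $4K\|w_1\|/(N-1)<1$.

The map is thus a contraction of the unit ball. Its fixed point gives an exact solution $w=w_1/\tau+O(\tau^{-3/2})$, which proves Theorem 2. ∎

## Appendix C: Optical pumping in rubidium

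We use standard optical-pumping rate equations [17] for the $F=2$ ground manifold of $^{87}$Rb, under the following assumptions.

- The laser is red detuned from the D$_1$ line, far compared with the excited hyperfine splitting. Scattering then acts only on the electron spin.
- The $F=1$ manifold is treated as dark.
- An axial magnetic field suppresses Zeeman coherences.
- The populations relax locally, at a fixed rate, to their equilibrium value $p_m=1$.

These assumptions define an idealized vapor, not the precise conditions of Ref. [8].

In the state $|2,m\rangle$ the electron spin is down with probability $(2-m)/4$, and only this component absorbs $\sigma_+$ light. After emission the spin is up with probability $1/3$, and the atom is then found in $|2,m+1\rangle$ with probability $(3+m)/4$. The spin is down with probability $2/3$, and the atom then returns to $|2,m\rangle$ with probability $(2-m)/4$. Up to a common factor $1/48$, $\sigma_+$ light therefore acts as

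$$
(\Lambda_+p)_m=(3-m)(2+m)\,p_{m-1}-(2-m)(8+2m)\,p_m .
$$

The operator $\Lambda_-$ is its mirror image under $m\to-m$. Set $\Lambda_{0,1}=(\Lambda_+\pm\Lambda_-)/2$, and let $x_0$ measure the ratio of pumping to relaxation. The steady state and the response are

$$
p=\mathbf 1+x_0(n\Lambda_0+\sigma\Lambda_1)p,\qquad \mu_\pm=-C\sum_m(1\mp m/2)\,p_m, \tag{C1}
$$

with $C>0$. Writing $\mathbf m=(-2,-1,0,1,2)$, direct evaluation gives

$$
\Lambda_0\mathbf 1=-(6,9,10,9,6),\qquad \Lambda_1\mathbf 1=5\mathbf m,\qquad \mathbf 1^{T}\Lambda_1=3\mathbf m^T,
$$

$$
\mathbf m^T\Lambda_0=(14,10,0,-10,-14),\qquad \mathbf m^T\Lambda_1=(14,8,6,8,14).
$$

Iterating Eq. (C1) twice, we find

$$
\mu_{\rm d}=C\big[-5+40x_0n-150x_0^2\sigma^2+O(x_0^2n^2,x_0^3)\big],
$$

$$
\mu_{\rm s}=C\big[25x_0\sigma-376x_0^2n\sigma+O(x_0^3)\big].
$$

At $n=1$ and $\sigma=0$, the leading values are

$$
c_{\rm d}^2=\partial_n\mu_{\rm d}=40Cx_0,\quad c_{\rm s}^2=\partial_\sigma\mu_{\rm s}=25Cx_0,\quad \lambda_{\rm d}=-300Cx_0^2,\quad \lambda_{\rm s}=-376Cx_0^2 ,
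$$

which gives Eq. (20). The explosive window is $12x_0<V/c_{\rm s}^2<(376/25)x_0$ at leading order. For small $x_0$ it lies inside the range of Eq. (12).
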